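\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,dsfont}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\HS}{{\rm HS}}
\newcommand{\op}{{\rm op}}
\newcommand{\Err}{{\rm Err}}
\renewcommand{\Re}{\operatorname{Re}}
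\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title[Norm approximation without truncated dynamics]{Norm approximation for focusing bosons in low dimensions: a proof without truncated dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bogoliubov norm approximation of Nam and Napi\'orkowski for $N$ bosons in $\R^d$, $d=1,2$, with a possibly attractive interaction $N^{d\beta-1}w(N^\beta(x-y))$. An elementary martingale argument bounds the interaction by the kinetic energy, with the sharp Gagliardo--Nirenberg constant, for all particle numbers up to $N$. The many-body and Bogoliubov evolutions can then be compared directly. For every $\beta>0$ the squared error is $O(N^{-1/3})$ if $d=1$ and $O(N^{-1/3+\eps})$ if $d=2$. We also show that the rate $N^{-1/2}$ originally stated for $d=1$ is false under the original hypotheses, and that it holds if the initial number of excitations has a finite third moment.
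\end{abstract}

\maketitle

\section{Introduction}

In a Bose--Einstein condensate almost all particles share one wave function. The few remaining ones carry the corrections to mean-field behavior predicted by Bogoliubov \cite{Bog}. This paper concerns the time evolution of both parts when the particles may attract each other.

We consider $N$ bosons in $\R^d$, $d\in\{1,2\}$. Their state $\Psi_N(t)=e^{-itH_N}\Psi_N(0)$ lies in $\gH^N=\bigotimes_{\rm sym}^NL^2(\R^d)$, and
\[
H_N=\sum_{j=1}^N-\Delta_{x_j}+\frac1{N-1}\sum_{1\le j<k\le N}w_N(x_j-x_k),\qquad w_N(x)=N^{d\beta}w(N^\beta x),\quad\beta>0 .
\]
One expects the condensate to follow the Hartree equation
\begin{equation}\label{eq:Hartree}
i\partial_tu=hu,\qquad h=-\Delta+V-\mu,\qquad V=w_N*|u|^2,\qquad \mu=\frac12\int V|u|^2,
\end{equation}
which turns into the cubic nonlinear Schr\"odinger equation as $N\to\infty$. Derivations at the level of reduced density matrices go back to Hepp, Ginibre and Velo, and Spohn \cite{Hepp,GV,Spohn}. The focusing case in low dimensions was treated by Chen and Holmer \cite{CH1,CH2} and by Jeblick and Pickl \cite{JP}.

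An approximation in the norm of $\gH^N$ must also describe the excited particles. It takes the form
\begin{equation}\label{eq:ansatz}
\Psi_N(t)\approx\sum_{n=0}^Nu(t)^{\otimes(N-n)}\otimes_s\psi_n(t),
\end{equation}
where $(\psi_n(t))_{n\ge0}$ evolves with a quadratic Hamiltonian. Lewin, Nam and Schlein \cite{LNS} proved \eqref{eq:ansatz} for $\beta=0$. Nam and Napi\'orkowski \cite{NN} proved it in the focusing case, for $\beta>0$ if $d=1$ and for $0<\beta<1$ if $d=2$. In two dimensions, Bo{\ss}mann, Dietze and Nam \cite{BDN} reached $\beta<3/2$ and allowed arbitrarily strong attraction up to the blow-up time. Recently Reichmann \cite{Rei} obtained all $\beta>0$ for spatially localized initial data, also with external potentials and some exponential scalings.

The obstacle for $d=2$ is that the attraction among many excited particles might exceed their kinetic energy. The three papers \cite{NN,BDN,Rei} get around it by introducing an auxiliary evolution, truncated to few excitations, and comparing it with both the true and the Bogoliubov evolution. For the first comparison, \cite{NN} uses a lower bound on $H_N$ from \cite{LNR}, and \cite{BDN} uses weighted commutator estimates. The proof in \cite{Rei} uses two truncated evolutions and the stability theorem of Junge and Visconti \cite{JV}. That theorem, which extends \cite{LNR,NR}, states that $H_N$ plus a trap is bounded below by $-CN$. It is proved by a multiscale decomposition and a quantum de Finetti theorem.

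Our observation is that the obstacle can be removed in less than a page. Reveal the positions of the particles one at a time, and replace the potential created by each particle by its conditional expectation. What results is a Hartree energy, which the Gagliardo--Nirenberg inequality controls. The error is a martingale with small increments, hence negligible. This proves stability without a trap, for all $\beta>0$ and all particle numbers up to $N$.

With this bound, one Gr\"onwall argument controls the kinetic energy of the excitations in the \emph{true} evolution, and differentiating one scalar product finishes the proof. There is no auxiliary evolution, no many-body lower bound is imported, and the two dimensions are handled together. The rest of the framework is known. The excitation map is from \cite{LNSS}, the energy method is from \cite{LNS,NN}, and our cutoff in the particle number is a version of the averaged cutoff in \cite{NN}. For $d=1$, the kinetic bound for the true evolution already appears in \cite[Section 8]{NN}.

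For $d=2$ our result contains the theorem of \cite{NN}, with a better rate and without restriction on $\beta$. For $d=1$ we do not obtain the exponent $1/2$ stated in \cite{NN} under the hypotheses made there, because that statement is false. We prove the exponent $1/3$, show that it cannot be improved, and recover $1/2$ under one additional moment assumption.

\section{Main result}\label{sec:main}

As in \cite{NN}, we assume that $w\in L^1(\R^d)$ is real and even. If $d=2$, we also assume
\begin{equation}\label{eq:w}
w\in L^\infty(\R^2),\qquad\int_{\R^2}w_-<a^*,\qquad w_-=\max(-w,0),
\end{equation}
where $a^*$ is the best constant in the Gagliardo--Nirenberg inequality \cite{Wei}
\begin{equation}\label{eq:GN}
\frac{a^*}2\|f\|_{L^4}^4\le\|f\|_{L^2}^2\|\nabla f\|_{L^2}^2,\qquad f\in H^1(\R^2).
\end{equation}
The operator $H_N$ is defined by its quadratic form on $H^1$.

\subsection*{Hartree equation} The condensate $u=u(t)$ solves \eqref{eq:Hartree} with $\|u(0)\|_{L^2}=1$. We put $Q=1-|u\rangle\langle u|$. Dependence on $t$ and $N$ is usually omitted, and a dot denotes a time derivative.

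\subsection*{Bogoliubov equation} Let $\cF=\bigoplus_{n\ge0}\gH^n$ be the bosonic Fock space, with vacuum $\Omega$ and the usual creation and annihilation operators $a_x^*,a_x$. Let $\cF_+(t)\subset\cF$ be the Fock space over $\{u(t)\}^\perp$. We write $\dG(A)$ for the second quantization of a one-body operator $A$, and
\[
\cN=\dG(1),\qquad\cK=\dG(1-\Delta),\qquad\1^{\le M}=\1(\cN\le M),\qquad\cF^{\le M}=\1^{\le M}\cF .
\]
Let $\widetilde K_1,\widetilde K_2$ be the operators with kernels $u(x)w_N(x-y)\overline{u(y)}$ and $u(x)w_N(x-y)u(y)$, and let $K_1=Q\widetilde K_1Q$, $K_2=Q\widetilde K_2Q^{\rm T}$. The Bogoliubov equation for $\Phi(t)=(\psi_n(t))_{n\ge0}$ is
\begin{equation}\label{eq:Bog}
i\partial_t\Phi=\bH\Phi,\qquad\bH=\dG(h)+X_1+X_2+X_2^*,
\end{equation}
where $X_1=\dG(K_1)$ and $X_2=\frac12\iint K_2(x,y)a_x^*a_y^*\dd x\dd y$.

\subsection*{Main result} Given a unit vector $\Phi(0)\in\cF_+(0)$, let $\Psi_N(0)$ be the right side of \eqref{eq:ansatz} at $t=0$, where $u^{\otimes k}\otimes_s\psi=(k!)^{-1/2}a^*(u)^k\psi$. We estimate
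\[
\Err_N(t)=\Big\|\Psi_N(t)-\sum_{n=0}^Nu(t)^{\otimes(N-n)}\otimes_s\psi_n(t)\Big\|_{\gH^N}^2 .
\]

\begin{theorem}[Norm approximation]\label{thm:main}
Let $d\in\{1,2\}$, $\beta>0$, and let $w$ be as above. Assume that $u(0)\in H^{d+2}(\R^d)$ and $\kappa:=\langle\Phi(0),(\cK+1)\Phi(0)\rangle<\infty$. Let $\alpha=1/3$ if $d=1$, and let $0<\alpha<1/3$ if $d=2$. Then for every $T>0$ and all large $N$,
\[
\sup_{0\le t\le T}\Err_N(t)\le C\kappa N^{-\alpha},
\]
where $C$ depends only on $T,\alpha,\beta,w$ and $\|u(0)\|_{H^{d+2}}$.
\end{theorem}

\begin{theorem}[The exponent in one dimension]\label{thm:1D}
Let $d=1$.
\begin{itemize}
\item[(i)] If, in addition to the assumptions of Theorem \ref{thm:main}, $\langle\Phi(0),\cN^3\Phi(0)\rangle<\infty$, then $\sup_{0\le t\le T}\Err_N(t)=O(N^{-1/2})$ for all $\beta>0$ and $T>0$.
\item[(ii)] Let $w$ be bounded with $\int w\ne0$, let $u(0,x)=\pi^{-1/4}e^{-x^2/2}$, and let $\alpha>1/3$. For every sufficiently small $\beta>0$ there are $t>0$ and an $N$-independent $\Phi(0)$ with $\kappa<\infty$ such that $\limsup_{N\to\infty}N^\alpha\Err_N(t)=\infty$.
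\end{itemize}
\end{theorem}

\begin{remark}
(1) Under the same hypotheses as Theorem \ref{thm:main}, \cite[Theorem 1]{NN} states $\alpha<(1-\beta)/3$ for $d=2$, $\beta<1$, and $\alpha=1/2$ for $d=1$. The latter is excluded by Theorem \ref{thm:1D}(ii). The one-dimensional estimates at the end of \cite{NN} add up to $M^{-1/2}+(M/N)^{1/2}$ with a free parameter $M$, which gives $\alpha=1/4$.

(2) For $d=2$ the range $\alpha<1/3$ agrees with \cite{Rei}. We do not need the spatial localization assumed there.
\end{remark}

\noindent{\bf Organization of the paper.} Sections \ref{sec:Hartree} and \ref{sec:Bog} treat the two effective equations. Section \ref{sec:stab} contains the martingale argument. In Section \ref{sec:app} we apply it to the many-body evolution, and in Section \ref{sec:proof} we prove Theorem \ref{thm:main}. Section \ref{sec:1D} proves Theorem \ref{thm:1D} and is not needed for Theorem \ref{thm:main}.

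Throughout, $0\le t\le T$, $N$ is large, and constants $C$ do not depend on $N$ or $t$. For an operator $A\ge0$ we write $\cQ(A)$ for its form domain and $\|\Xi\|_A=\|A^{1/2}\Xi\|$.

\section{Hartree dynamics}\label{sec:Hartree}

\begin{lemma}\label{lem:Hartree}
Equation \eqref{eq:Hartree} has a unique solution in $C([0,T],H^{d+2})\cap C^1([0,T],H^d)$, and $\|u\|_{H^{d+2}}+\|\dot u\|_{H^d}\le C$. In particular, $u,\dot u$ are bounded in $H^1\cap L^\infty$, and $V,\dot V,\mu,\dot\mu$ are uniformly bounded.
\end{lemma}

\begin{proof}
Let $s=d+2$. Since $H^s$ is an algebra, there is a unique local solution, which continues as long as $\|u\|_{H^s}$ stays finite. It conserves the mass and the energy $\|\nabla u\|_{L^2}^2+\mu$. Young's inequality gives $\mu\ge-\frac12\|w_-\|_{L^1}\|u\|_{L^4}^4$. Hence $\|u\|_{H^1}\le C$, by \eqref{eq:w}--\eqref{eq:GN} if $d=2$ and by $\|u\|_{L^4}^4\le\|u'\|_{L^2}$ if $d=1$. Therefore
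\[
\|u\|_{L^\infty}^2\le C\log(e+\|u\|_{H^s}),
\]
by Sobolev's inequality if $d=1$ and by the Brezis--Gallou\"et inequality \cite{BG} if $d=2$. The product estimate $\|fg\|_{H^s}\le C(\|f\|_{L^\infty}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{L^\infty})$ and $\|w_N\|_{L^1}=\|w\|_{L^1}$ give $\|(V-\mu)u\|_{H^s}\le C\|u\|_{L^\infty}^2\|u\|_{H^s}$. By Duhamel's formula, $y=e+\|u\|_{H^s}$ thus obeys $y(t)\le y(0)+C\int_0^ty\log y$, so $y\le C$ on $[0,T]$. The bound on $\dot u$ follows from the equation.
\end{proof}

\section{Bogoliubov dynamics}\label{sec:Bog}

We measure the singularity of $w_N$ by the number
\[
L=1+\big\|S^{-1}|w_N|S^{-1}\big\|_\HS,\qquad S=(1-\Delta)^{1/2}.
\]
If $J$ is the convolution kernel of $S^{-2}$, then $\|S^{-1}vS^{-1}\|_\HS^2=\iint v(x)J(x-y)^2v(y)\dd x\dd y$ for real $v$. For $d=1$ the kernel $J$ is bounded. For $d=2$ it lies in every $L^p$ with $1\le p<\infty$, so $(L-1)^2\le C_q\|w_N\|_{L^1}\|w_N\|_{L^q}$ for all $q>1$. Thus
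\begin{equation}\label{eq:L}
L\le C\quad(d=1),\qquad L\le C_\eps N^\eps\ \text{ for all }\eps>0\quad(d=2).
\end{equation}
Moreover, for every $y\in\R^d$ and $0\le v\le|w_N|$,
\begin{equation}\label{eq:Sob}
\|S^{-1}v(\cdot-y)S^{-1}\|_\HS\le L,\qquad\text{and hence}\qquad v(\cdot-y)\le L(1-\Delta).
\end{equation}
We set $\cA=\cK+L$ and $\cB=\cN+L$. This section establishes the following bound.

\begin{lemma}\label{lem:Bog}
Equation \eqref{eq:Bog} has a unique solution in $C([0,T],\cF)\cap L^\infty([0,T],\cQ(\cA))$. It satisfies $\|\Phi(t)\|=1$, $\Phi(t)\in\cF_+(t)$ and $\|\Phi(t)\|_\cA^2\le C\kappa L$.
\end{lemma}

We use two lemmas. The first is the energy method of \cite[Theorem 8]{LNS}, which we will apply to the many-body evolution as well.

\begin{lemma}\label{lem:energy}
Let $G(t)$ be a $C^1$ family of symmetric forms on $\cQ(\cA)$, in $\cF$ or in $\cF^{\le N}$, with
\begin{equation}\label{eq:hyp}
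C_0^{-1}\cA-C_0\cB\le G\le C_0\cA,\qquad\pm\dot G\le C_0\cA,\qquad\pm i[G,\cN]\le C_0\cA .
\end{equation}
For $\Xi(0)\in\cQ(\cA)$, the equation $i\dot\Xi=G\Xi$ has a unique weak solution in $L^\infty([0,T],\cQ(\cA))$. It is continuous in norm, $\|\Xi(t)\|$ is constant, and $\|\Xi(t)\|_\cA\le C\|\Xi(0)\|_\cA$ with $C=C(C_0,T)$.
\end{lemma}

\begin{lemma}\label{lem:quad}
For $Y\in\{\dG(V-\mu),X_1,X_2\}$ and $\Xi,\Xi'\in\cQ(\cA)$,
\[
|\langle\Xi',Y\Xi\rangle|+|\langle\Xi',\dot Y\Xi\rangle|\le C\|\Xi'\|_\cA\|\Xi\|_\cB .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:Bog}]
By Lemma \ref{lem:quad} and $[X_2,\cN]=-2X_2$, the form $\bH$ satisfies \eqref{eq:hyp}. Also $\|\Phi(0)\|_\cA^2\le\kappa L$. So Lemma \ref{lem:energy} gives everything except $\Phi(t)\in\cF_+(t)$. The projection $P(t)$ onto $\cF_+(t)$ is bounded on $\cQ(\cA)$, commutes with $X_1,X_2,X_2^*$, and satisfies $i\dot P=[\dG(h),P]$. Hence $P\Phi$ solves \eqref{eq:Bog} too, and $P\Phi=\Phi$ by uniqueness.
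\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
First solve the equation with the bounded generator $\Pi G\Pi$ and the datum $\Pi\Xi(0)$, where $\Pi=\1(\cA\le\Lambda)$. The energy $E=\langle\Xi,(G+C_0\cB)\Xi\rangle$ is comparable to $\|\Xi\|_\cA^2$. Since $\Pi$ commutes with $\cN$,
\[
\dot E=\big\langle\Xi,(\dot G+C_0\,i[G,\cN])\Xi\big\rangle\le CE .
\]
Gr\"onwall's lemma gives the bound uniformly in $\Lambda$, and a weak-$*$ limit as $\Lambda\to\infty$ is a solution. For any weak solution, $\dot\Xi$ is bounded in the dual of $\cQ(\cA)$. So $\Xi$ is norm continuous and $\frac{\rm d}{{\rm d}t}\|\Xi\|^2=2\Re\langle\Xi,\dot\Xi\rangle=0$, which also gives uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
Let $k$ have kernel $\phi(x)w_N(x-y)\phi'(y)$, with $\phi,\phi'$ bounded in $L^2\cap L^\infty$. Then $\|k\|_\op\le C$. By the Cauchy--Schwarz inequality and \eqref{eq:Sob}, $\|\phi\,w_N(\cdot-y)\|_{H^{-1}}^2\le CL$. Integrating against $|\phi'(y)|^2$ gives $\|S^{-1}k\|_\HS^2\le CL$. Since $Q$ and $\dot Q$ are bounded on $L^2$ and on $H^{-1}$, both bounds hold for $K_1,K_2,\dot K_1,\dot K_2$.

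The operator norm bounds settle the cases $Y=\dG(V-\mu)$ and $Y=X_1$. For $k\in\{K_2,\dot K_2\}$ put $\ell=S^{-1}k$. Using $\|a^*(f)\Xi\|^2=\|f\|_{L^2}^2\|\Xi\|^2+\|a(f)\Xi\|^2$, we get
\begin{align*}
\Big|\iint k(x,y)\langle\Xi',a_x^*a_y^*\Xi\rangle\dd x\dd y\Big|
&=\Big|\int\big\langle S_xa_x\Xi',a^*(\ell(x,\cdot))\Xi\big\rangle\dd x\Big|\\
&\le\|\Xi'\|_\cK\big(\|\ell\|_\HS^2\|\Xi\|^2+\|\ell\|_\op^2\|\Xi\|_\cN^2\big)^{1/2}\le C\|\Xi'\|_\cA\|\Xi\|_\cB .\qedhere
\end{align*}
\end{proof}

\section{Stability}\label{sec:stab}

For a potential $v$, let $v_N=N^{d\beta}v(N^\beta\cdot)$, and let $W[v]$ be the operator on $\cF$ that acts on $\gH^n$ as $\frac1{N-1}\sum_{1\le j<k\le n}v_N(x_j-x_k)$. The next lemma replaces the truncated dynamics.

\begin{lemma}[Stability]\label{lem:stab}
There is $\theta<1$ such that, on all of $\cF^{\le N}$,
\[
W[w_-]\le\theta\cK+C\cN,\qquad W[|w|]\le C\cK .
\]
\end{lemma}

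We need the Azuma--Hoeffding inequality in Hilbert space, a special case of a theorem of Pinelis \cite{Pin}. Its short proof is included.

\begin{lemma}\label{lem:Azuma}
If $\xi_1,\dots,\xi_m$ are martingale differences in a separable Hilbert space and $\|\xi_k\|\le c$, then $\mathbb P(\|\xi_1+\dots+\xi_m\|\ge r)\le2e^{-r^2/(2mc^2)}$ for all $r>0$.
\end{lemma}

\begin{proof}
Let $\sigma=\xi_1+\dots+\xi_{k-1}$. Then $\|\sigma+\xi_k\|^2\le\|\sigma\|^2+c^2+2\Re\langle\sigma,\xi_k\rangle$. The last term has conditional mean zero and modulus at most $2c\|\sigma\|$. Since $s\mapsto\cosh(\lambda\sqrt s)$ is increasing and convex, the conditional expectation of $\cosh(\lambda\|\sigma+\xi_k\|)$ is at most
\[
\tfrac12\cosh(\lambda\|\sigma\|+\lambda c)+\tfrac12\cosh(\lambda\|\sigma\|-\lambda c)=\cosh(\lambda\|\sigma\|)\cosh(\lambda c).
\]
Thus $\E\cosh(\lambda\|\xi_1+\dots+\xi_m\|)\le e^{m\lambda^2c^2/2}$. Apply Markov's inequality with $\lambda=r/(mc^2)$.
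\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Let $v\in\{w_-,|w|\}$ and $\eps>0$. If $d=1$, then $\|f\|_{L^\infty}^2\le\|f\|_{L^2}\|f'\|_{L^2}$ gives $v_N(x-y)\le\|v\|_{L^1}(-\eps\Delta_x+\eps^{-1})$, and we sum over pairs. If $d=2$, we show that for large $N$
\begin{equation}\label{eq:stab}
W[v]\le\big(\|v\|_{L^1}/a^*+\eps\big)\cK\qquad\text{on }\gH^n,\quad2\le n\le N .
\end{equation}
By \eqref{eq:w}, this suffices.

\emph{Step 1: conditioning.} Let $\psi\in\gH^n$ be a unit vector with $\tau:=\|\psi\|_\cK^2/n<\infty$. Note that $\tau\ge1$. Regard $x_1,\dots,x_n$ as random points with joint density $|\psi|^2$. For $1\le k\le n$, let $\rho_k$ be the conditional density of $x_n$ given $x_1,\dots,x_{k-1}$. By symmetry, $\rho_k$ is also the conditional density of $x_k$ given these points. If $p_k=\int|\psi|^2\dd x_k\cdots\dd x_{n-1}$, then $\rho_k=p_k/\int p_k\dd x_n$. The Cauchy--Schwarz inequality gives $|\nabla_{x_n}\sqrt{p_k}|^2\le\int|\nabla_{x_n}\psi|^2\dd x_k\cdots\dd x_{n-1}$, so
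\begin{equation}\label{eq:HO}
\E\|\sqrt{\rho_k}\|_{H^1}^2=\int\big(p_k+|\nabla_{x_n}\sqrt{p_k}|^2\big)\le\tau .
\end{equation}
Define the random potentials
\[
D_k=v_N(\cdot-x_k)-v_N*\rho_k,\qquad D=\frac1{N-1}\sum_{k=1}^{n-1}D_k .
\]
Each $D_k$ depends on $x_1,\dots,x_k$ only, and has mean zero given $x_1,\dots,x_{k-1}$. By the symmetry of $\psi$ and the definition of $\rho_k$,
\begin{equation}\label{eq:split}
\frac2n\langle\psi,W[v]\psi\rangle=\frac1{N-1}\sum_{k=1}^{n-1}\E\,v_N(x_n-x_k)
=\frac1{N-1}\sum_{k=1}^{n-1}\E\int(v_N*\rho_k)\rho_k+\E\int D\rho_n .
\end{equation}

\emph{Step 2: the Hartree terms.} By Young's inequality, \eqref{eq:GN} and \eqref{eq:HO},
\[
\E\int(v_N*\rho_k)\rho_k\le\|v\|_{L^1}\E\|\sqrt{\rho_k}\|_{L^4}^4\le\frac{2\|v\|_{L^1}}{a^*}\,\tau .
\]

\emph{Step 3: the martingale.} The operators $S^{-1}D_kS^{-1}$ are martingale differences in the Hilbert--Schmidt class, with norm at most $2L$ by \eqref{eq:Sob}. By Lemma \ref{lem:Azuma}, we have $\|S^{-1}DS^{-1}\|_\HS\le\eps$ outside an event of probability at most $2e^{-\eps^2(N-1)/(8L^2)}$. Outside this event $\int D\rho_n\le\eps\|\sqrt{\rho_n}\|_{H^1}^2$, while on it we use $D\le\|v_N\|_{L^\infty}$. Hence, by \eqref{eq:HO} and \eqref{eq:L},
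\[
\E\int D\rho_n\le\eps\tau+2N^{2\beta}\|v\|_{L^\infty}e^{-\eps^2(N-1)/(8L^2)}\le2\eps\tau
\]
for large $N$, uniformly in $n$ and $\psi$. Inserting Steps 2 and 3 into \eqref{eq:split} proves \eqref{eq:stab}.
\end{proof}

Inequality \eqref{eq:HO} is a conditional form of the Hoffmann-Ostenhof inequality \cite{HO}. Conditioning on some of the particles also underlies the de Finetti theorem of Brand\~ao and Harrow \cite{BH} that is used in \cite{NR,JV}. Comparing an empirical measure with successive conditional laws is a classical device for exchangeable sequences; see for instance \cite{BPR}. We have not seen these ideas combined as above.

\section{Bogoliubov's approximation}\label{sec:app}

Following \cite{LNSS}, let $U_N(t):\gH^N\to\1^{\le N}\cF_+(t)$ be the unitary map that sends $\sum_{n\le N}u^{\otimes(N-n)}\otimes_s\chi_n$ to $(\chi_n)_{n\le N}$. Put $\Phi_N=U_N\Psi_N$. Then $\Phi_N(0)=\1^{\le N}\Phi(0)$ and
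\begin{equation}\label{eq:Err}
\Err_N(t)=\|\Phi_N(t)-\1^{\le N}\Phi(t)\|^2\le\|\Phi_N(t)-\Phi(t)\|^2 .
\end{equation}

The equation for $\Phi_N$ was found in \cite{LNS}. We derive it in a compact form, subtracting the mean field first as in \cite{MPP,BPPS}. Let $O(t)$ be the one-body propagator of $h$, acting on all particles. Since $O(t)u(0)=u(t)$, we have $U_N(t)=O(t)U_N(0)O(t)^*$. All these operators are bounded on $H^{\pm1}$, so in the weak sense
\[
i\dot\Phi_N=\dG(h)\Phi_N+U_N\big(H_N-\dG(h)\big)U_N^*\Phi_N .
\]
On $\gH^N$,
\[
H_N-\dG(h)=\frac1{2(N-1)}\iint Z\,a_x^*a_y^*a_ya_x\dd x\dd y,\qquad Z(x,y)=w_N(x-y)-V(x)-V(y)+2\mu .
\]
Write $a_x=b_x+u(x)a(u)$ and expand. Every term containing $|u(x)|^2$ or $|u(y)|^2$ vanishes, because $\int Z(x,y)|u(y)|^2\dd y=0$. In the terms quadratic in $b$ we may replace $Z$ by $w_N$, because $\int\overline{u(x)}b_x\dd x=0$. Finally, by the definition of $U_N$, conjugation leaves $b_x$ unchanged and replaces each $a(u)$ by the square root of the current number of condensate particles. We obtain $i\dot\Phi_N=\cG_N\Phi_N$ with
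\begin{equation}\label{eq:G}
\cG_N=\dG(h)+X_1g_1+\big(X_2g_2+X_3g_3+{\rm h.c.}\big)+X_4,
\end{equation}
where
\begin{gather*}
X_3=\frac1{\sqrt N}\iint Z\,u(x)\,b_x^*b_y^*b_y\dd x\dd y,\qquad X_4=\frac1{2(N-1)}\iint Z\,b_x^*b_y^*b_yb_x\dd x\dd y,\\
g_1=\frac{(N-\cN)_+}{N-1},\qquad g_2=\frac{\sqrt{(N-\cN)_+(N-\cN-1)_+}}{N-1},\qquad g_3=\frac{\sqrt{N(N-\cN)_+}}{N-1}.
\end{gather*}
Formula \eqref{eq:G} makes sense on all of $\cF$, and $\cG_N$ commutes with $\1^{\le N}$. Moreover,
\begin{equation}\label{eq:g}
0\le g_j\le2,\qquad|g_j-1|\le C(\cN+1)/N .
\end{equation}
We need two facts about this equation.

\begin{lemma}\label{lem:app}
{\rm(a)} $\|\Phi_N(t)\|_\cA^2\le C\kappa L$.

{\rm(b)} If $1\le M\le N$, $\Xi\in\cF^{\le M}$ and $\Xi'\in\cF^{\le N}$, then
\[
|\langle\Xi',(\cG_N-\bH)\Xi\rangle|\le CL\sqrt{M/N}\,\|\Xi'\|_\cA\|\Xi\|_\cA .
\]
\end{lemma}

Both follow from bounds on the cubic and quartic terms.

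\begin{lemma}\label{lem:34}
Let $1\le M\le N$ and $\eta=\min(1,LM/N)$. For $\Xi,\Xi'\in\cF^{\le M}$,
\begin{align}
|\langle\Xi',X_3\Xi\rangle|+|\langle\Xi',\dot X_3\Xi\rangle|&\le C\sqrt\eta\,\|\Xi'\|_\cK\|\Xi\|_\cN,\label{eq:X3}\\
|\langle\Xi',X_4\Xi\rangle|+|\langle\Xi',\dot X_4\Xi\rangle|&\le C\eta\,\|\Xi'\|_\cK\|\Xi\|_\cK,\label{eq:X4}\\
|\langle\Xi,(X_4-W[w])\Xi\rangle|&\le C\|\Xi\|_\cK\|\Xi\|_\cN .\label{eq:X4W}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:app}]
(a) Use Lemma \ref{lem:quad} and Lemma \ref{lem:34} with $M=N$. On $\cF^{\le N}$ they give
\[
\cG_N=\cK+W[w]+R,\qquad|\langle\Xi,R\Xi\rangle|\le C\|\Xi\|_\cA\|\Xi\|_\cB .
\]
By Lemma \ref{lem:stab}, $\frac12(1-\theta)\cA-C\cB\le\cG_N\le C\cA$. The same two lemmas bound $\pm\dot\cG_N$ and $\pm i[\cG_N,\cN]=\pm(-2iX_2g_2-iX_3g_3+{\rm h.c.})$ by $C\cA$. So \eqref{eq:hyp} holds. For fixed $N$, $\Psi_N(t)$ is bounded in $H^1$, so $\Phi_N$ is the solution described by Lemma \ref{lem:energy}.

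(b) We have
\begin{equation}\label{eq:diff}
\cG_N-\bH=X_1(g_1-1)+\big(X_2(g_2-1)+X_3g_3+{\rm h.c.}\big)+X_4 .
\end{equation}
This operator creates at most two particles, so we may replace $\Xi'$ by $\1^{\le M+2}\Xi'$. By Lemma \ref{lem:quad} and \eqref{eq:g}, the terms with $X_1$ and $X_2$ are at most $C(M/N)\|\Xi'\|_\cA\|\Xi\|_\cA$. For $X_3$ and $X_4$, use \eqref{eq:X3} and \eqref{eq:X4} with $\min(M+2,N)$ in place of $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:34}]
Let $\omega(x,y)=1+|w_N(x-y)|$, so that $|Z|+|\dot Z|\le C\omega$. For an $\cF$-valued function $F(x,y)$, put $\|F\|_\omega^2=\iint\omega\|F\|^2\dd x\dd y$. We have
\begin{equation}\label{eq:forms}
\begin{aligned}
\langle\Xi',X_3\Xi\rangle&=\frac1{\sqrt N}\iint Z\,\langle b_xb_y\Xi',u(x)b_y\Xi\rangle\dd x\dd y,\\
\langle\Xi',X_4\Xi\rangle&=\frac1{2(N-1)}\iint Z\,\langle b_xb_y\Xi',b_xb_y\Xi\rangle\dd x\dd y,
\end{aligned}
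\end{equation}
so it suffices to bound the factors and their time derivatives in $\|\cdot\|_\omega$.

For $\phi\in\{u,\dot u\}$ we have $\int\omega(x,y)|\phi(x)|^2\dd x\le C$. As $\dot b_y=-\dot u(y)a(u)-u(y)a(\dot u)$, it follows that
\begin{equation}\label{eq:one}
\|\phi(x)c_y\Xi\|_\omega\le C\|\Xi\|_\cN,\qquad c_y\in\{a_y,b_y,\dot b_y\}.
\end{equation}
Up to exchanging $x$ and $y$, both $b_xb_y-a_xa_y$ and $\partial_t(b_xb_y)$ are sums of terms $\pm\phi(x)c_ya(\phi')$ with $\phi,\phi'\in\{u,\dot u\}$. Hence
\begin{equation}\label{eq:proj}
\|(b_xb_y-a_xa_y)\Xi\|_\omega+\|\partial_t(b_xb_y)\Xi\|_\omega\le C\|\cN\Xi\|\le C\sqrt M\,\|\Xi\|_\cN .
\end{equation}
Next, $\|a_xa_y\Xi\|_\omega^2$ is the expectation of $\cN(\cN-1)+2(N-1)W[|w|]$. On $\cF^{\le M}$ this operator is at most $CN\cK$ by Lemma \ref{lem:stab}, and at most $CLM\cK$ by \eqref{eq:Sob}. Since $M\le N\eta$, we conclude that
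\begin{equation}\label{eq:two}
\|a_xa_y\Xi\|_\omega+\|b_xb_y\Xi\|_\omega+\|\partial_t(b_xb_y)\Xi\|_\omega\le C\sqrt{N\eta}\,\|\Xi\|_\cK .
\end{equation}
Apply the Cauchy--Schwarz inequality to \eqref{eq:forms} and to its time derivative. With \eqref{eq:one} and \eqref{eq:two}, this gives \eqref{eq:X3} and \eqref{eq:X4}. To prove \eqref{eq:X4W}, replace $b_xb_y$ by $a_xa_y$ in \eqref{eq:forms}, at a cost $C\|\Xi\|_\cK\|\Xi\|_\cN$ by \eqref{eq:proj} and \eqref{eq:two}. Then replace $Z$ by $w_N$, at a cost $CN^{-1}\|\cN\Xi\|^2\le C\|\Xi\|_\cN^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $1\le M\le N$ and $f=f(\cN)=(1-\cN/M)_+$. By Lemmas \ref{lem:Bog} and \ref{lem:app}(a), both $\|\Phi\|_\cA^2$ and $\|\Phi_N\|_\cA^2$ are at most $C\kappa L$. Since $0\le1-f\le\cN/M$,
\[
|\langle\Phi_N(t),(1-f)\Phi(t)\rangle|\le C\kappa L/M,\qquad\langle\Phi_N(0),f\Phi(0)\rangle\ge1-\kappa/M .
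\]
The equations for $\Phi_N$ and $\Phi$ give
\[
\frac{\rm d}{{\rm d}t}\langle\Phi_N,f\Phi\rangle=i\langle\Phi_N,(\cG_N-\bH)f\Phi\rangle+i\langle\Phi_N,[\bH,f]\Phi\rangle .
\]
Only $X_2$ and $X_2^*$ contribute to the commutator. We have $[X_2,f]=X_2(f(\cN)-f(\cN+2))$ and $|f(\cN)-f(\cN+2)|\le2/M$. So the last term is at most $C\kappa L/M$, by Lemma \ref{lem:quad}. Using \eqref{eq:Err} and $\|\Phi_N\|\le\|\Phi\|=1$, we find
\begin{equation}\label{eq:final}
\Err_N(t)\le2-2\Re\langle\Phi_N(t),\Phi(t)\rangle\le\frac{C\kappa L}M+2\int_0^t\big|\langle\Phi_N,(\cG_N-\bH)f\Phi\rangle\big|\dd s .
\end{equation}
By Lemma \ref{lem:app}(b), the integrand is at most $C\kappa L^2\sqrt{M/N}$. The choice $M=\lceil N^{1/3}\rceil$ yields $\Err_N(t)\le C\kappa L^2N^{-1/3}$, and the theorem follows from \eqref{eq:L}.\qed

\section{Proof of Theorem \ref{thm:1D} ($d=1$)}\label{sec:1D}

Here $L\le C$. We first record two standard properties of the unitary propagator $\cU(t)$ of \eqref{eq:Bog}. Let $\cW(v)=\exp(a^*(v)-a(v))$, and let $v(t)$ solve
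\begin{equation}\label{eq:lin}
i\dot v=(h+K_1)v+K_2\overline v .
\end{equation}
This is the free equation with a perturbation that is bounded on $L^2$ and on $H^3$, uniformly in $N$. It conserves $\langle u,v\rangle$. The commutation relations give $i\partial_t(a^*(v)-a(v))=[\bH,a^*(v)-a(v)]$. So for $v(0)\in H^3$, the operator $\cW(v(t))$ maps solutions of \eqref{eq:Bog} to solutions, and by uniqueness
\begin{equation}\label{eq:Weyl}
\cU(t)\cW(v(0))=\cW(v(t))\cU(t).
\end{equation}
Consequently $\cU^*a(\phi)\cU=a(\mathsf c\phi)+a^*(\mathsf s\overline\phi)$ with $\|\mathsf c\|_\op\le C$. By Lemma \ref{lem:Bog}, $\|\mathsf s\|_\HS=\|\cU\Omega\|_\cN\le C$. For any unitary with this action, \cite[Lemma 4.4]{BPPS} gives the first inequality in
\begin{equation}\label{eq:mom}
\cU^*(\cN+1)^k\cU\le k^k\big(1+\|\mathsf c\|_\op^2+2\|\mathsf s\|_\HS^2\big)^k(\cN+1)^k\le C_k(\cN+1)^k,\qquad k\in\mathbb N .
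\end{equation}

\begin{proof}[Proof of {\rm(i)}]
In this part, constants may depend on $\Phi(0)$. Take $M=N$ in \eqref{eq:final} and put $\Xi=f\Phi=(\chi_n)_n$. We must bound $|\langle\Phi_N,(\cG_N-\bH)\Xi\rangle|$ by $CN^{-1/2}$. By \eqref{eq:mom}, $\|(\cN+1)^{3/2}\Xi\|\le C$. The inequality $\|\phi\|_{L^\infty}^2\le\|\phi\|_{L^2}\|\phi'\|_{L^2}$ gives
\[
\|a_xa_y\Xi\|_\omega^2\le C\sum_nn^2\|\chi_n\|\,\|S_{x_1}\chi_n\|\le C\|\cN^{3/2}\Xi\|\,\|\Xi\|_\cK\le C .
\]
Hence $\|b_xb_y\Xi\|_\omega\le C$ by \eqref{eq:proj}. Now consider the terms of \eqref{eq:diff}.

The terms $X_1(g_1-1)$ and $X_2(g_2-1)$ contribute $O(N^{-1})$, by Lemma \ref{lem:quad} and \eqref{eq:g}. For $X_3g_3$, we apply \eqref{eq:X3} in each particle number sector and sum, obtaining $CN^{-1/2}\|\Phi_N\|_\cK\|(\cN+1)\Xi\|$. In the remaining terms $(g_2-1)X_2^*$, $g_3X_3^*$ and $X_4$, the pair $b_xb_y$ acts on $\Xi$. By the Cauchy--Schwarz inequality, \eqref{eq:one} and \eqref{eq:two}, they contribute at most
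\[
C\|b_xb_y\Xi\|_\omega\Big(N^{-1}\|(\cN+1)\Phi_N\|+N^{-1/2}\|\Phi_N\|_\cN+N^{-1}\|b_xb_y\Phi_N\|_\omega\Big)\le CN^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The idea is that a coherent state of $m$ excitations acquires from $X_3$ a phase of order $\delta=m^{3/2}N^{-1/2}$, which \eqref{eq:Bog} misses. We may assume $\alpha<1$. Fix $(1-\alpha)/2<\gamma<1/3$ and let $m=N^\gamma$. Let $\beta$ be so small that $N^{2\beta}\delta\to0$ and $N^{2\beta}/m\to0$. We take $T=1$.

\emph{Step 1: the test states.} Let $v$ solve \eqref{eq:lin} with $v(0,x)=2^{-1/2}(2x^2-1)u(0,x)$, a unit vector orthogonal to $u(0)$. Take $\Phi(0)=\cW(\sqrt m\,v(0))\Omega$, so that $\kappa\le Cm$. By \eqref{eq:Weyl} and \eqref{eq:mom},
\[
\Phi(t)=\cW(\sqrt m\,v(t))\,\cU(t)\Omega,\qquad\|(\cN+1)^{k/2}\Phi(t)\|\le C_km^{k/2}.
\]
As $w$ is bounded, $\|Z\|_{L^\infty}+\|K_2\|_\HS\le CN^\beta$. So $X_1$, $X_2$, $X_3$, $X_4$ and their adjoints are bounded relative to $CN^\beta$ times $\cN+1$, $\cN+1$, $N^{-1/2}(\cN+1)^{3/2}$, $N^{-1}\cN^2$, respectively. With $\cE=\cG_N-\bH$, \eqref{eq:g} and \eqref{eq:diff} then give
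\[
\|\cE\Phi\|\le CN^\beta\delta,\qquad\|(\cE-X_3-X_3^*)\Phi\|\le CN^\beta m^2/N=o(\delta).
\]
Duhamel's formula and $\|(1-\1^{\le N})\Phi\|\le Cm/N$ yield $\|\Phi_N-\Phi\|\le CN^\beta\delta$. Therefore, uniformly in $t$,
\[
\frac{\rm d}{{\rm d}t}\langle\Phi_N,\Phi\rangle=i\langle\Phi_N,\cE\Phi\rangle=2i\Re\langle\Phi,X_3\Phi\rangle+o(\delta).
\]

\emph{Step 2: the phase.} Conjugation with $\cW(\sqrt m\,v)$ replaces $b_x$ by $b_x+\sqrt m\,v(x)$, and all moments of $\cN$ in $\cU\Omega$ are bounded. Hence
\[
\langle\Phi,X_3\Phi\rangle=\delta I(t)+O(N^{\beta-1/2}m)=\delta\big(I(t)+o(1)\big),\qquad I=\iint Z\,u(x)\overline{v(x)}\,|v(y)|^2\dd x\dd y .
\]
We have $|\dot I|\le C$, because $u,v,\dot u,\dot v$ are bounded in $H^1$. At $t=0$, a Gaussian integral gives
\[
\lim_{N\to\infty}I(0)=\Big(\int w\Big)\int uv\,(v^2-u^2)=\frac9{16\sqrt2}\Big(\int w\Big)\int u^4\ne0 .
\]
Since $\langle\Phi_N(0),\Phi(0)\rangle$ is real, there are fixed $t>0$ and $c>0$ such that, for large $N$,
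\[
\Err_N(t)^{1/2}\ge\big|\Im\langle\Phi_N(t)-\1^{\le N}\Phi(t),\Phi(t)\rangle\big|=\big|\Im\langle\Phi_N(t),\Phi(t)\rangle\big|\ge c\delta .
\]

\emph{Step 3: a fixed initial state.} For these test states, $N^\alpha\Err_N(t)/\kappa\ge c'N^{\alpha+2\gamma-1}\to\infty$. Thus the bounded linear maps
\[
\Phi(0)\mapsto N^{\alpha/2}\big(\Phi_N(t)-\1^{\le N}\Phi(t)\big),
\]
defined on the Hilbert space $\cF_+(0)\cap\cQ(\cK)$ with norm $\|\cdot\|_{\cK+1}$, have norms tending to infinity. By the uniform boundedness principle, they are unbounded on a single vector $\Phi(0)$.
\end{proof}

\end{document}
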